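\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{restatement}{Theorem~\ref{thm:main} (restated)}

\newcommand{\Peb}{\mathsf{Peb}}
\newcommand{\pred}{\mathsf{pred}}
\newcommand{\eps}{\varepsilon}

\title{\Large\textbf{A Short Proof of the Inapproximability of the Standard Pebble Game}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard pebble game measures the memory needed to evaluate a DAG. Demaine and Liu showed that on $n$-node DAGs of indegree $2$, the minimum number of pebbles is PSPACE-hard to approximate within an additive $n^{1/3-\eps}$. We give a short, self-contained proof, which also raises the term to $n^{1/2-\eps}$. The main step replaces every node of an arbitrary DAG by a grid. This brings the indegree down to $2$ and multiplies the number of pebbles by any chosen $K$, up to a known offset and an error of at most $2$. It then suffices to prove exact hardness for unbounded indegree, which takes only a few nodes per variable.
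\end{abstract}

\section{Introduction}\label{sec:intro}

Pebbling models the evaluation of a straight-line program with few registers~\cite{Set75}. The nodes of a DAG are the values to be computed, the edges record which values each operation reads, and a pebble marks a value that is currently in memory. We study the following game.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textsc{Standard Pebble Game}

\textbf{Input:} A DAG $G$, initially without pebbles, and a target node.

\textbf{Rules:} Each move is one of the following.
\begin{enumerate}\itemsep0pt
\item Place a pebble on an empty node whose predecessors are all pebbled.
\item Slide a pebble onto such a node from one of its predecessors.
\item Remove a pebble.
\end{enumerate}

\textbf{Goal:} Pebble the target, keeping the largest number of pebbles in simultaneous use as small as possible.
}}
\medskip

With bounded indegree, $O(n/\log n)$ pebbles always suffice for $n$ nodes~\cite{HPV77}. Gilbert, Lengauer, and Tarjan~\cite{GLT80} proved that finding the exact optimum is PSPACE-complete. Chan, Lauria, Nordstr\"om, and Vinyals~\cite{CLNV15} extended the hardness to every constant additive error by means of a graph product. The closest work to ours is that of Demaine and Liu~\cite{DL17}, whose main theorem gives hardness for additive error $n^{1/3-\eps}$ at indegree $2$. They widen each gadget of~\cite{GLT80} by a factor $K$, put strategies into a normal form, and redo the analysis of the reduction for the widened gadgets. We prove the following stronger statement.

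\begin{theorem}\label{thm:main}
For every $\eps>0$, it is PSPACE-hard to approximate within an additive $n^{1/2-\eps}$ the number of pebbles that the standard pebble game requires on an $n$-node DAG of maximum indegree $2$. In particular, the same holds for additive error $n^{1/3-\eps}$.
\end{theorem}

The proof is short because the formula and the gap are handled separately. The reduction from formulas needs a gap of only one pebble and may use any indegree. A single gadget, which does not depend on the formula, then creates the large gap and restores indegree $2$. Using this gadget takes more than half of the available pebbles, so two copies are never in full use together, and every strategy is forced to imitate a strategy for the original graph. Neither step needs a normal form for strategies. The only outside result we use is the PSPACE-completeness of quantified Boolean formulas.

Several ingredients come from earlier work. The gadgets of Section~\ref{sec:exact} are pared-down versions of those in~\cite{GLT80}; unbounded indegree was used in such a reduction by Hertel and Pitassi~\cite{HP10} for the black-white game. Replacing nodes by blocks and projecting strategies back is the approach of~\cite{CLNV15}. Representing one pebble by $K$ pebbles on a road graph~\cite{EL79} is the idea of~\cite{DL17}, and the top part of our grid is a cyclic road graph. Paths that read their inputs one at a time are a familiar way to lower indegree (see, e.g., \cite{PW20}), and our count of pebbles around an open path follows Cook's argument for pyramids~\cite{Coo74}.

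Section~\ref{sec:defs} fixes notation. Section~\ref{sec:inapprox} proves Theorem~\ref{thm:main}, first the exact hardness and then the gap. Section~\ref{sec:open} lists open problems.

\section{Definitions and Terminology}\label{sec:defs}

We write $\pred(v)$ for the set of predecessors of $v$. A \emph{strategy} is a sequence $P_0=\emptyset,P_1,\dots,P_\tau$ of sets of pebbled nodes, each obtained from the previous one by a move, such that $P_\tau$ contains the target. It \emph{uses} $\max_t|P_t|$ pebbles. (Requiring $P_\tau$ to contain only the target makes no difference.) A node is \emph{pebbled at time $t$} if it lies in $P_t$, and \emph{placed at time $t$} if it lies in $P_t\setminus P_{t-1}$. Time intervals are sets of consecutive integers.

\begin{definition}[Pebbling Cost]
$\Peb(G)$ is the least number of pebbles used by a strategy for $G$, and $\Peb^*(G)$ is the least number used by a strategy without slides.
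\end{definition}

A slide can be replaced by a placement followed by a removal, so
\begin{equation}\label{eq:slide}
\Peb^*(G)-1\le \Peb(G)\le \Peb^*(G).
\end{equation}
From now on, \emph{strategies have no slides}. Hence, at the time a node is placed, it and all its predecessors are pebbled. We return to $\Peb$ through~\eqref{eq:slide} at the end.

\section{Inapproximability of the Standard Pebble Game}\label{sec:inapprox}

\subsection{Exact Pebbling is PSPACE-hard for Unbounded Indegree}\label{sec:exact}

Let $\Phi=Q_1x_1\cdots Q_ux_u\,(C_1\wedge\dots\wedge C_m)$ be a quantified Boolean formula in which each clause has three distinct literals. Deciding whether such a formula is true is PSPACE-complete~\cite{Sto76}. For an assignment $\alpha$ to $x_1,\dots,x_i$, let $\Phi[\alpha]$ be the formula obtained by substituting $\alpha$ and dropping the first $i$ quantifiers. Put $s=3u+4$. We build a DAG $G_\Phi$ that can be pebbled with $s$ pebbles exactly when $\Phi$ is true.

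\medskip\noindent\textbf{Limits:}
The graph has $s$ sources called \emph{toll nodes}; all other nodes are \emph{main nodes}. Giving a main node the \emph{limit} $L$ means adding edges to it from $s-L$ toll nodes. In a strategy with $s$ pebbles, at most $L$ main nodes are then pebbled whenever this node is placed, counting the node itself. Conversely, a placement that respects the limit can be made within $s$ pebbles, by pebbling the toll nodes just before it and clearing them just after. So we impose the limits as rules, and mention and count only main nodes.

\medskip\noindent\textbf{Variable Gadget:}
\emph{Level} $i$, for $1\le i\le u$, consists of three \emph{pairs} of nodes,
\[
(x_i',\,x_i),\qquad (\bar x_i',\,\bar x_i),\qquad (d_i,\,a_i).
\]
The first node of a pair is its \emph{key}, and has an edge to the second. There is also an edge from $x_i'$ to $\bar x_i'$. The key $x_i'$ has limit $3i-2$, and the keys $\bar x_i'$ and $d_i$ have limit $3i$. We identify the nodes $x_i,\bar x_i$ with the literals of the same name.

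\medskip\noindent\textbf{Clause Gadget:}
There is a path $c_0,c_1,\dots,c_m$. For $j\geq 1$, the node $c_j$ also has the three literals of $C_j$ as predecessors. We write $q_{u+1}=c_m$.

\medskip\noindent\textbf{Quantifier Blocks:}
For $1\le i\le u$ there is one more node $q_i$, and
\[
\begin{array}{lll}
\text{if } Q_i=\forall:\quad & \pred(a_i)=\{q_{i+1},d_i,x_i',\bar x_i\},\quad & \pred(q_i)=\{q_{i+1},a_i,x_i,\bar x_i'\};\\[3pt]
\text{if } Q_i=\exists: & \pred(a_i)=\{q_{i+1},d_i,x_i,\bar x_i\}, & \pred(q_i)=\{a_i,\bar x_i'\}.
\end{array}
\]
The target is $q_1$. The graph is acyclic: list the keys (with $x_i'$ before $\bar x_i'$), then the literals, then $c_0,\dots,c_m$, and then $a_u,q_u,\dots,a_1,q_1$.

\begin{definition}[Stored Assignment]
An assignment $\alpha$ to $x_1,\dots,x_i$ is \emph{stored} if each of the $3i$ pairs of levels $1,\dots,i$ carries a pebble, and the key of every literal that $\alpha$ makes false is pebbled.
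\end{definition}

\begin{lemma}\label{lem:true}
If $\Phi$ is true, then $\Peb^*(G_\Phi)\le s$.
\end{lemma}

\begin{proof}
We prove the following for $i=u+1,\dots,1$; the case $i=1$ is the lemma. Let $\alpha$ be an assignment to $x_1,\dots,x_{i-1}$ with $\Phi[\alpha]$ true. Suppose the graph carries exactly $3(i-1)$ pebbles, which store $\alpha$ and include one on each true literal. Then we can pebble $q_i$ without moving them. Any other new pebbles can be removed afterwards.

For $i=u+1$, place $c_0$. For $j=1,\dots,m$, place the at most two false literals of $C_j$, place $c_j$, and clear $c_{j-1}$ and those literals. This uses at most $3u+4$ pebbles.

For $i\le u$, place $x_i',d_i,\bar x_i'$ in this order, which respects their limits. To \emph{set} $x_i$ to a value, place the literal that this value makes true and clear its key.
\begin{itemize}
\item If $Q_i=\forall$, set $x_i$ to false, pebble $q_{i+1}$ by induction, and place $a_i$. Of the new pebbles keep only those on $a_i$ and $x_i'$. Place $\bar x_i'$, set $x_i$ to true, pebble $q_{i+1}$ by induction, and place $q_i$.
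\item If $Q_i=\exists$, set $x_i$ so that the formula stays true, and pebble $q_{i+1}$ by induction. Place the false literal of level $i$ and then $a_i$. Of the new pebbles keep only those on $a_i$ and on the key of the false literal. If that key is $x_i'$, place $\bar x_i'$. Finally, place $q_i$.
\end{itemize}
In both cases the second placement of $\bar x_i'$ brings the count to $3i$, as its limit allows. Outside the recursive calls, the count is at most $3i+3<s$.
\end{proof}

For the converse, fix a strategy for $G_\Phi$ that uses at most $s$ pebbles. We first look backwards in time from a stored assignment.

\begin{lemma}\label{lem:rewind}
Suppose an assignment $\alpha$ to $x_1,\dots,x_i$ is stored at time $t$. Then there is a time $t_0\le t$ such that $\alpha$ is stored throughout $[t_0,t]$, and at time $t_0$ no node outside levels $1,\dots,i$ is pebbled.
\end{lemma}

\begin{proof}
For $i=0$ take $t_0=0$. Otherwise let $t_0\le t$ be the last time at which a key of levels $1,\dots,i$ is placed. The second node of a pair can be placed only when its key is pebbled, so only the placement of such a key can turn $\alpha$ from not stored to stored. Hence $\alpha$ is stored throughout $[t_0,t]$. The key placed at time $t_0$ has limit at most $3i$, and the $3i$ pairs account for that many pebbles.
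\end{proof}

\begin{lemma}\label{lem:false}
If at some time $t$ the node $q_i$ is pebbled and an assignment $\alpha$ to $x_1,\dots,x_{i-1}$ is stored, then $\Phi[\alpha]$ is true. In particular, $\Peb^*(G_\Phi)\le s$ implies that $\Phi$ is true.
\end{lemma}

\begin{proof}
We use induction on $i=u+1,\dots,1$. Take $t_0$ from Lemma~\ref{lem:rewind}, applied to $\alpha$.

For $i=u+1$, every $c_j$ is placed during $(t_0,t]$. If $\alpha$ falsified $C_j$, then on placing $c_j$ the three literals of $C_j$ and their keys would all be pebbled. Counting $c_{j-1}$ and $c_j$, there would be at least $3u+3+2>s$ pebbles.

For $i\le u$, the nodes $a_i$ and $q_i$ are empty at time $t_0$. So $q_i$ is placed at some time $t_2\in(t_0,t]$, and the last placement of $a_i$ before $t_2$ is at some time $t_1>t_0$. Note that $a_i$ is pebbled throughout $[t_1,t_2]$.
\begin{itemize}
\item Let $Q_i=\forall$. The predecessors of $a_i$ show that $(\alpha,\text{false})$ is stored at time $t_1$, and those of $q_i$ show that $(\alpha,\text{true})$ is stored at time $t_2$. At both times $q_{i+1}$ is pebbled, so the induction hypothesis applies to both.
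\item Let $Q_i=\exists$. At time $t_1$, the nodes $q_{i+1},d_i,x_i,\bar x_i$ are pebbled. If $x_i'$ or $\bar x_i'$ is pebbled as well, then an extension of $\alpha$ to $x_i$ is stored, and the induction hypothesis applies. Otherwise, since $\bar x_i'$ is pebbled at time $t_2$, both it and its predecessor $x_i'$ are placed during $(t_1,t_2)$. When $x_i'$ is placed, $a_i$ is pebbled and $\alpha$ is stored. This makes at least $3i-1$ pebbles, which exceeds the limit of $x_i'$.\qedhere
\end{itemize}
\end{proof}

\subsection{Inapproximability to an Additive $n^{1/2-\eps}$}\label{sec:gap}

In this section $G$ is any DAG with $N$ nodes and target $z$, and $K\ge2$ is an integer. Put $M=KN$.

\subsubsection{Graph Construction}

We replace each node $v$ of $G$ by a \emph{block} $B_v$. Let $r=K|\pred(v)|$ and $h=r+M-1$. The block is a grid of nodes $(i,j)$, with rows $i=0,\dots,h$ and columns $j=1,\dots,M$ taken modulo $M$. Its \emph{outputs} are the $K$ nodes $(h,1),\dots,(h,K)$. Its \emph{inputs} $y_1,\dots,y_r$ are the outputs of the blocks $B_w$ with $w\in\pred(v)$; they do not belong to $B_v$. The edges are given by
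\[
\pred(i,j)=
\begin{cases}
\emptyset & \text{if } i=0,\\
\{(i-1,j),\ y_i\} & \text{if } 1\le i\le r,\\
\{(i-1,j),\ (i-1,j+1)\} & \text{if } r<i\le h.
\end{cases}
\]
Thus each column first reads all the inputs, and the last $M-1$ rows mix the columns. Call the resulting DAG $G_K$, and let its target be the first output of $B_z$. It has maximum indegree $2$. Since $r<M$, it has at most $2M^2N=2K^2N^3$ nodes.

\subsubsection{Proofs of the Construction}

Write $p=\Peb^*(G)$. We show that $\Peb^*(G_K)$ is within $2$ of $M+K(p-1)$.

\begin{lemma}\label{lem:upper}
$\Peb^*(G_K)\le M+K(p-1)+2$.
\end{lemma}

\begin{proof}
Follow an optimal strategy for $G$, representing a pebble on $v$ by pebbles on the $K$ outputs of $B_v$. When $v$ is to be placed, the inputs of $B_v$ are pebbled and the other blocks carry at most $K(p-1)$ pebbles. It remains to pebble row $h$ with at most $M+2$ pebbles on $B_v$, after which we keep only the outputs.

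First advance one pebble up each column to row $r$. To pass from a full row $i-1\ge r$ to row $i$, place $(i,M)$; for $j=1,\dots,M-1$, place $(i,j)$ and clear $(i-1,j)$; finally, clear $(i-1,M)$.
\end{proof}

For the lower bound, fix any strategy for $G_K$.

\begin{definition}[Critical Interval]
A nonempty time interval is \emph{critical for $v$} if $B_v$ carries at least $M$ pebbles throughout it, and each input of $B_v$ is pebbled at some time in it.
\end{definition}

\begin{lemma}\label{lem:critical}
If a column of $B_v$ is empty at time $a$, and its top node $o$ is pebbled at time $b>a$, then $(a,b]$ contains a critical interval for $v$.
\end{lemma}

\begin{proof}
Call a node of $B_v$ \emph{open} if some path from it to $o$ carries no pebble, endpoints included. Row $0$ has an open node at time $a$ and none at time $b$. Let $t_0$ be the last time in $[a,b]$ at which it has one, and let $\pi_0,\pi_1,\dots,\pi_h=o$ be a path with no pebble at time $t_0$, where $\pi_i$ is in row $i$. After $t_0$, the nodes of this path receive their first pebbles in the order $\pi_0,\dots,\pi_h$, all by time $b$. Let $t_1$ be the time at which $\pi_r$ does. We claim that $(t_0,t_1]$ is critical.

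The nodes $\pi_1,\dots,\pi_r$ are placed in this interval, so each of $y_1,\dots,y_r$ is pebbled at some time in it.

Now fix a time in $(t_0,t_1]$, and suppose row $i$ has $\omega_i$ open nodes and $\beta_i$ pebbles. Then $\omega_0=0$ by the choice of $t_0$, while $\pi_{r+1},\dots,\pi_h$ are still open. In particular, $\omega_h=1$. For $1\le i\le r$, the open nodes of row $i$ have $\omega_i$ predecessors in row $i-1$. For $i>r$, at most $h-i+1<M$ nodes of row $i$ have a path to $o$. The open ones therefore form a nonempty proper subset of the cyclic row, and have at least $\omega_i+1$ predecessors. Every predecessor in $B_v$ of an open node is pebbled or open, so
\[
\beta_{i-1}+\omega_{i-1}\ \ge\
\begin{cases}
\omega_i & \text{if } 1\le i\le r,\\
\omega_i+1 & \text{if } r<i\le h.
\end{cases}
\]
Summing over $i$ gives $\beta_0+\dots+\beta_{h-1}\ge \omega_h-\omega_0+(M-1)=M$.
\end{proof}

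\begin{lemma}\label{lem:lower}
$\Peb^*(G_K)\ge M+K(p-1)$.
\end{lemma}

\begin{proof}
Let the strategy use $S$ pebbles. Since $K(p-1)<M$, we may assume $S<2M$. Then \emph{critical intervals for different nodes are disjoint}.

Let $H_t$ be the set of nodes $v$ of $G$ such that a critical interval for $v$ begins at some time $t'\le t$, and $B_v$ carries at least $K$ pebbles throughout $[t',t]$. We show that these sets yield a strategy for $G$. Clearly $H_0=\emptyset$. Lemma~\ref{lem:critical}, applied to the target with $a=0$, gives a critical interval for $z$, so $z$ lies in some $H_t$.

Suppose $v\in H_t\setminus H_{t-1}$. Then a critical interval $I$ for $v$ begins at $t$, so $v$ is the only node that enters at time $t$. Let $w\in\pred(v)$, and let $a\le t$ be the last time at which $B_w$ carries fewer than $K$ pebbles; time $0$ is one such time. At time $a$, one of the first $K$ columns of $B_w$ is empty. Its top node is an input of $B_v$, and so is pebbled at some time $b\in I$, necessarily with $b>a$. By Lemma~\ref{lem:critical}, there is a critical interval $J\subseteq(a,b]$ for $w$. It is disjoint from $I\supseteq[t,b]$, so $J\subseteq(a,t)$. By the choice of $a$, it follows that $w\in H_{t-1}\cap H_t$.

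We can therefore pass from $H_{t-1}$ to $H_t$ by removing the nodes that leave and then placing the node $v$ that enters, if there is one. This is a strategy for $G$, so $|H_t|\ge p$ at some time $t$ when a node $v$ enters. At that time $B_v$ carries at least $M$ pebbles, and the block of every other node of $H_t$ carries at least $K$. Hence $S\ge M+K(p-1)$.
\end{proof}

\subsubsection{Proof of Inapproximability}

\begin{restatement}
For every $\eps>0$, approximating $\Peb$ within an additive $n^{1/2-\eps}$ is PSPACE-hard on $n$-node DAGs of maximum indegree $2$.
\end{restatement}

\begin{proof}
We may assume $\eps<1/2$. Given $\Phi$, let $G=G_\Phi$ have $N$ nodes, and put $K=(3N)^{\lceil1/\eps\rceil}\ge27$. The graph $G_K$ can be built in polynomial time. By Lemmas~\ref{lem:true} and~\ref{lem:false}, we have $p\le s$ if $\Phi$ is true and $p\ge s+1$ otherwise. Lemmas~\ref{lem:upper} and~\ref{lem:lower}, together with~\eqref{eq:slide}, give
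\[
\Peb(G_K)\le M+Ks-K+2\ \text{ if $\Phi$ is true},\qquad
\Peb(G_K)\ge M+Ks-1\ \text{ if $\Phi$ is false}.
\]
The graph $G_K$ has $n\le 2K^2N^3\le(2KN^2)^2$ nodes, and $K^{2\eps}\ge 9N^2$. Thus
\[
n^{1/2-\eps}\le(2KN^2)^{1-2\eps}\le 2N^2K^{1-2\eps}<K/4 .
\]
An estimate of $\Peb(G_K)$ with this additive error is below $M+Ks-K/2$ if $\Phi$ is true, and above it if $\Phi$ is false.
\end{proof}

The theorem also holds if the target must be the unique sink. Deleting all nodes with no path to the target leaves the pebbling cost unchanged and does not increase $n$.

\section{Open Problems}\label{sec:open}

Demaine and Liu~\cite{DL17} ask whether the hardness extends to additive error $n^{1-\eps}$. Our exponent $1/2$ comes from the $\Theta(M^2)$ nodes in a block. Can a block with $M^{1+o(1)}$ nodes play the same role?

Our construction multiplies the optimum along with the gap, so it does not rule out a constant-factor approximation. Whether one exists remains open.

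Finally, Lemma~\ref{lem:critical} relies on the nodes of an empty path being pebbled in order, which fails once white pebbles are allowed. It would be interesting to find a substitute for the black-white game.

\end{document}
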